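\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\Semig}{\mathfrak M}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\Forb}{Forb}
\newcommand{\MF}{\mathcal M_{\Semig}\cap\Forb(\F)}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\sd}{\mathbin{\triangle}}

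\title{Semigroup-valued metric spaces are Ramsey:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kone\v cn\'y proved that the finite metric spaces with distances in a partially ordered commutative semigroup which omit a suitable family of cycles have the strong amalgamation property and, when convexly ordered, the Ramsey property. We give a short proof whose only external ingredients are the Graham--Rothschild theorem and Dickson's lemma. It encodes a space by a poset of formal balls whose radii count edges. This one poset takes care of the triangle inequality, the forbidden cycles and the definable equivalences. The hypothesis of meet synchronization turns out to be redundant. We also determine when the original convex orders suffice for semigroups with infinitely many blocks, and give a Ramsey expansion in the remaining cases.
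\end{abstract}

\section{Introduction}\label{sec:intro}

Ne\v set\v ril's theorem of 2007, that linearly ordered finite metric spaces form a Ramsey class~\cite{Nes07}, has been extended to increasingly general notions of distance. Nguyen Van Th\'e~\cite{NVT10} treated ultrametric spaces, where the order has to be convex, and Hubi\v cka and Ne\v set\v ril~\cite{HN19} dealt with many other restricted sets of real distances. Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{HKN21} took the distances from a linearly ordered monoid, and Braunfeld~\cite{Bra17} from a finite distributive lattice. In his thesis~\cite{Kon18}, Kone\v cn\'y allowed a partially ordered commutative semigroup together with a family of forbidden cycles.

Kone\v cn\'y's proof expands the spaces by vertices representing balls, by unary functions and by relations of higher arity. It establishes strong amalgamation and local finiteness for the expanded classes, and then applies the general theorems of~\cite{HN19} and~\cite{EHN21}, which rest on partite constructions. We know of no other proof in this generality. The recent result on $S$-metric spaces~\cite{HKNS26} is a reduction to~\cite{HKN21}, which takes the same route.

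Shorter arguments exist in special cases. Ma\v sulovi\'c~\cite{Mas18} reduced real-valued metric spaces, and separately ultrametric spaces, to posets. Hubi\v cka~\cite{Hub20} used parameter words for triangle-free graphs. Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril and Vena~\cite{BCH21} used them to bound big Ramsey degrees of structures in finite languages described by forbidden cycles, and noted that their proofs can be adapted to give Ramsey classes. In this paper we extend Ma\v sulovi\'c's reduction so that it gives the whole of Kone\v cn\'y's theorem.

\subsection{Our results}

\begin{definition}[\cite{Kon18}]
A \emph{partially ordered commutative semigroup} $\Semig=(M,\oplus,\preceq)$ is a nonempty commutative semigroup with a partial order such that $a\preceq a\oplus b$, and $b\preceq c$ implies $a\oplus b\preceq a\oplus c$, for all $a,b,c\in M$. We write $t\times a$ for the sum of $t$ copies of $a$.

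An \emph{$\Semig$-metric space} is a set with a distance $d(x,y)=d(y,x)\in M$ for all $x\neq y$, such that $d(x,z)\preceq d(x,y)\oplus d(y,z)$ for distinct $x,y,z$. For a family $\F$ of cycles with edges labelled from $M$, the class $\MF$ consists of the finite $\Semig$-metric spaces which admit no homomorphism from a member of $\F$.
\end{definition}

The remaining notions in the following statement are introduced in Definitions~\ref{def:conditions}, \ref{def:ideals} and~\ref{def:convex}.

\begin{theorem}\label{thm:main}
Let $\Semig$ be a partially ordered commutative semigroup and let $\F$ be a family of $\Semig$-edge-labelled cycles such that
\begin{enumerate}
\item $\F$ is omissible;
\item $\F$ contains all disobedient cycles; and
\item $\F$ is confined.
\end{enumerate}
Then $\MF$ has the strong amalgamation property. For every rich family $\I$ of ideals of $\Semig$, the $\I$-convexly ordered members of $\MF$ form a Ramsey class.
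\end{theorem}

This is \cite[Theorem~1.5]{Kon18} without the assumption that $\F$ synchronizes meets. The thesis defines convex orders for semigroups with finitely many blocks. Such a semigroup has exactly one rich family, and our convex orders are then the same as those of the thesis. If there are infinitely many blocks, the verbatim definition from the thesis need not give a Ramsey class. Theorem~\ref{thm:main} covers every case in which it does (Proposition~\ref{prop:necessary}), and it provides a Ramsey expansion in all cases, because the family of all ideals is rich.

\begin{remark}
We state the first two conditions in the form in which the proofs in~\cite{Kon18} use them. The definitions printed there leave out some cases on which those proofs rely. Appendix~\ref{app} lists these cases and shows that the theorem is false without them.
\end{remark}

\subsection{Organization of the paper}

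Section~\ref{sec:prelim} recalls the Ramsey theorem for posets, with a proof. Section~\ref{sec:completion} proves strong amalgamation and Section~\ref{sec:convex} gives two lemmas on balls. The new construction and the proof of the Ramsey property are in Section~\ref{sec:ramsey}. The appendix is not needed for the proof.

\subsection{Outline of the methods}

In a real-valued metric space, consider pairs $(x,p)$ of a centre and a radius, and put $(x,p)\sqsubseteq(y,q)$ if $p+d(x,y)\leq q$. Such pairs are called \emph{formal balls}~\cite{EH98}. Ma\v sulovi\'c applies the Ramsey theorem for posets to a finite poset of this kind, and builds a metric space from tuples of elements of the resulting poset, with one entry for each radius.

We change the meaning of a radius. It will record how many edges of each length have been traversed, counted only up to a threshold $n$. One formal ball is below another if the additional edges, together with the edge joining the centres, form a permitted cycle. This has two consequences.

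First, a closed walk in the graph of tuples yields a comparison between two formal balls with the same centre, and this comparison says that the walk is permitted. So forbidden cycles of all sizes are excluded at once. Second, once the counter of a length $s$ has reached $n$, moving the centre along an edge of length $s$ no longer changes the formal ball. So the classes of definable equivalences appear as elements of the poset without being added by hand. The convex order supplies the linear extension which the Ramsey theorem for posets requires.

\section{Preliminaries and background}\label{sec:prelim}

We write $\str C\longrightarrow(\str B)^{\str A}_k$ if for every $k$-colouring of the embeddings $\str A\to\str C$ there is an embedding $e\colon\str B\to\str C$ such that $e\circ f$ has the same colour for all embeddings $f\colon\str A\to\str B$. A class is \emph{Ramsey} if it contains such a $\str C$ for all its members $\str A,\str B$ and all $k$. It has the \emph{strong amalgamation property} if any two members $\str B_1,\str B_2$ which intersect exactly in a common substructure $\str A$ are substructures of a single member.

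\emph{Dickson's lemma}~\cite{Dic13} says that, for finite $S$, every subset of $\mathbb N^S$ has finitely many minimal elements in the coordinatewise order.

A surjection $g\colon K\to L$ between finite linear orders is \emph{rigid} if $y\mapsto\min g^{-1}(y)$ is increasing. We put $[N]=\{1,\dots,N\}$.

\begin{theorem}[Graham--Rothschild~\cite{GR71}]\label{thm:gr}
For all nonempty finite linear orders $K,L$ and every $k$ there is $N$ with the following property. For every $k$-colouring of the rigid surjections $[N]\to K$ there is a rigid surjection $g\colon[N]\to L$ such that $h\circ g$ has the same colour for all rigid surjections $h\colon L\to K$.
\end{theorem}

An \emph{ordered poset} is a finite set with a partial order $\sqsubseteq$ and a linear extension $<$ of it. The next theorem goes back to Ne\v set\v ril and R\"odl~\cite{NR84} and to Paoli, Trotter and Walker~\cite{PTW85}. The proof follows Ma\v sulovi\'c~\cite{Mas18}.

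\begin{theorem}\label{thm:posets}
The class of ordered posets is Ramsey.
\end{theorem}
\begin{proof}
For an ordered poset $\str P$, let $P^*$ be the set of its $\sqsubseteq$-down-sets, linearly ordered by $X<Y$ if $\max(X\sd Y)\in Y$. Write $\down X$ for the down-set generated by $X$.

An embedding $e\colon\str P_1\to\str P_2$ gives a surjection $e^*\colon P_2^*\to P_1^*$, $Z\mapsto e^{-1}(Z)$, under which the first preimage of $X$ is $\down e(X)$. Suppose that $X<Y$ and put $m=\max(X\sd Y)$. Then $e(m)\in\down e(Y)\setminus\down e(X)$. Every element of $\down e(X)\setminus\down e(Y)$ lies below $e(x)$ for some $x\in X\setminus Y$, and so precedes $e(m)$. Hence $\down e(X)<\down e(Y)$, and $e^*$ is rigid.

Given $\str P_1$, $\str P_2$ and $k$, take $N$ from Theorem~\ref{thm:gr} for $K=P_1^*$ and $L=P_2^*$. Let $\str D$ consist of the subsets of $[N]$, with $U\sqsubseteq V$ if $U\supseteq V$, and $U<V$ if $\min(U\sd V)\in U$. For a rigid surjection $g\colon[N]\to P^*$ put $\tilde g(x)=\{i:x\in g(i)\}$. This is an embedding $\str P\to\str D$. Indeed, $x\sqsubseteq y$ if and only if every down-set containing $y$ contains $x$, and if $x<y$ then $\down\{x\}$ precedes every down-set containing $y$. Moreover $\widetilde{e^*\circ g}=\tilde g\circ e$. Colouring each $g\colon[N]\to P_1^*$ by the colour of $\tilde g$ now shows that $\str D\longrightarrow(\str P_2)^{\str P_1}_k$.
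\end{proof}

\section{The shortest path completion}\label{sec:completion}

This section is a condensed version of the argument in \cite[Chapter~3]{Kon18}. By a \emph{graph} we mean a finite simple graph whose edges $uv$ have labels $d(u,v)\in M$. Every walk spells a word over $M$, and we use the same symbol for both. The \emph{length} $\|W\|$ of a nonempty word is the $\oplus$-sum of its letters. We regard $\F$ as a set of words with at least three letters, closed under rotation and reversal. A homomorphism from a member of $\F$ to a graph is then a closed walk spelling that member.

\begin{definition}
A word is \emph{non-metric} if it has exactly one letter, or if one of its letters is not $\preceq$ the sum of the others. A word is \emph{bad} if it is non-metric or belongs to $\F$, and \emph{good} otherwise. A graph is \emph{good} if all its closed walks are good.
\end{definition}

The empty word is good, and $ab$ is good if and only if $a=b$. Every walk between distinct vertices can be shortened to a path of smaller or equal length. It follows that $\MF$ is exactly the class of complete good graphs.

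\begin{definition}[Conditions on $\F$, after \cite{Kon18}]\label{def:conditions}
The family $\F$ is \emph{omissible} if the following hold.
\begin{itemize}
\item[(O1)] Each letter of a member of $\F$ is strictly below the sum of the others.
\item[(O2)] Let $aU\in\F$, where $a\in M$, and let $\mathcal P$ be a finite family of paths with common ends, any two of which form a good closed walk. If $a=\inf_{P\in\mathcal P}\|P\|$, then $PU\in\F$ for some $P\in\mathcal P$.
\item[(O3)] Let $UV\in\F$, where $U$ and $V$ have at least two letters each, and let $c$ be a letter or the empty word. Then $Uc$ or $cV$ is bad.
\end{itemize}
It \emph{contains all disobedient cycles} if, for all distinct vertices $u,v$ of every connected good graph, the infimum $d'(u,v)=\inf_P\|P\|$ over all paths $P$ from $u$ to $v$ exists and
\begin{equation}\tag{D}\label{eq:D}
a\oplus d'(u,v)=\inf_P\,(a\oplus\|P\|)\qquad\text{for all }a\in M.
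\end{equation}
The complete graph with labels $d'$ is then called the \emph{shortest path completion}. Finally, $\F$ is \emph{confined} if it contains only finitely many words over each finite $S\subseteq M$.
\end{definition}

Until the appendix, $\F$ satisfies all three conditions. We shall not need (O1).

\begin{theorem}\label{thm:completion}\leavevmode
\begin{enumerate}
\item The shortest path completion of a connected good graph $\str G$ belongs to $\MF$ and preserves the labels of $\str G$.
\item $\MF$ has the strong amalgamation property.
\end{enumerate}
\end{theorem}

We first show that good cycles can be glued along a vertex or an edge.

\begin{lemma}\label{lem:glue}\leavevmode
\begin{enumerate}
\item Let $c$ be a letter or the empty word. If $Uc$ and $cV$ are good, then so is $UV$.
\item A graph is good if all its induced cycles are good.
\end{enumerate}
\end{lemma}
\begin{proof}
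\textbf{1.} If $U$ has at most one letter, then $U=c$ because $Uc$ is good, and so $UV=cV$. The same applies to $V$. Otherwise $UV\notin\F$ by (O3). Each letter of $U$ is below the sum of the other letters of $Uc$, and $c$ is empty or $c\preceq\|V\|$. So it is below the sum of the other letters of $UV$. The letters of $V$ are treated symmetrically.

\textbf{2.} A bad closed walk with the fewest edges has at least three of them. If two of its cyclically non-consecutive vertices were equal or adjacent, it would split as $UV$, where $Uc$ and $cV$ are closed walks with fewer edges. This contradicts part~1, so the walk is an induced cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
\textbf{1.} An edge of a good graph is a shortest path between its ends, so $d'$ extends $d$. Let $u,v,w$ be distinct. Then $d'(u,w)\preceq\|P\|\oplus\|P'\|$ for all paths $P$ from $u$ to $v$ and $P'$ from $v$ to $w$, and two applications of \eqref{eq:D} give $d'(u,w)\preceq d'(u,v)\oplus d'(v,w)$. Suppose that a closed walk in the completion spells a member of $\F$. By (O2) we can replace its edges, one at a time, by paths of $\str G$ while staying in $\F$. This gives a bad closed walk in $\str G$, a contradiction.

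\textbf{2.} Take the union of the graphs $\str B_1$ and $\str B_2$. If it is disconnected, join the two parts by one edge with any label; this edge lies on no cycle. A cycle meeting both $B_1\setminus A$ and $B_2\setminus A$ has two non-consecutive vertices in $A$, and hence a chord. So every induced cycle lies in $\str B_1$ or in $\str B_2$. The graph is good by Lemma~\ref{lem:glue}, and its completion is a strong amalgam.
\end{proof}

\section{Ideals and convex ordering}\label{sec:convex}

\begin{definition}\label{def:ideals}
An \emph{ideal} is a possibly empty subset of $M$ which is closed downwards and under $\oplus$. A \emph{value} of $a\in M$ is an ideal which is maximal among the ideals omitting $a$. A family $\I$ of ideals is \emph{rich} if it contains all finitely generated ideals (including $\emptyset$) and, whenever $J\in\I$ and $a\notin J$, it contains a value $I$ of $a$ with $I\supseteq J$.
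\end{definition}

The word ``value'' is borrowed from lattice-ordered groups. The family of all ideals is rich by Zorn's lemma.

For an ideal $I$ and vertices $u,v$ of an $\Semig$-metric space, write $u\sim_I v$ if $u=v$ or $d(u,v)\in I$. This is an equivalence, and we call its classes \emph{$I$-balls}.

\begin{definition}\label{def:convex}
Let $\I$ be a family of ideals. An $\Semig$-metric space is \emph{$\I$-convexly ordered} if it is equipped, for each $I\in\I$, with a strict partial order $<^I$ of its $I$-balls, in which the balls of distinct vertices $u,v$ are comparable if and only if $I$ is a value of $d(u,v)$. We regard $<^I$ as a binary relation on vertices.
\end{definition}

\begin{remark}\label{rem:blocks}
In the language of~\cite{Kon18}, two distances lie in the same \emph{block} if they generate the same ideal, and the block $\mathbf 0$ corresponds to $\emptyset$. So blocks correspond to finitely generated ideals, ordered by inclusion. In \cite[Definition~5.1]{Kon18}, the order belonging to a block compares $u$ and $v$ when this block separates them and no larger block does, that is, when it is a value of $d(u,v)$. Maximal and meet-reducible blocks, which get no order there, are never values. Hence that definition is Definition~\ref{def:convex} for the family of finitely generated ideals. If there are finitely many blocks, then every ideal is finitely generated and this family is rich.
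\end{remark}

\begin{observation}\label{obs:restrict}
Any linear order of the $I$-balls, restricted to the pairs $u,v$ for which $I$ is a value of $d(u,v)$, is an admissible choice of $<^I$.
\end{observation}
\begin{proof}
Let $I^+$ be the intersection of all ideals properly containing $I$, with $M^+=M$. Then $I$ is a value of $a$ if and only if $a\in I^+\setminus I$. So the restriction keeps exactly the pairs of distinct $I$-balls inside a common $I^+$-ball.
\end{proof}

From now on we fix a rich family $\I$. As in~\cite{Bra17,Kon18}, the partial orders combine lexicographically into linear ones.

\begin{lemma}\label{lem:lex}
Let $S\subseteq M$ be finite and let $J\in\I$. In every $\I$-convexly ordered space with distances from $S$ one can extend $<^J$ to a linear order $\ll^J$ of the $J$-balls, in such a way that all embeddings between these spaces preserve $\ll^J$.
\end{lemma}
\begin{proof}
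Take the ideals $I\in\I$ which contain $J$ and are values of elements of $S$, and well-order them so that $|I\cap S|$ is non-increasing. For $s\in S\setminus J$ let $I_s$ be the first of them which omits $s$; it exists by richness. By richness again, $I_s$ is contained in a value $I\in\I$ of $s$. If $I\neq I_s$, then $I$ contains an element of $S$ of which $I_s$ is a value, and so $I$ precedes $I_s$, a contradiction. Hence $I_s$ is a value of $s$.

For $d(x,y)=s\notin J$ put $x\ll^J y$ if $x<^{I_s}y$. This compares two $J$-balls at the first ideal of the list which separates them, and they are comparable there. So $\ll^J$ is a lexicographic linear order, and embeddings preserve it. If $x<^J y$, then $J$ is a value of $s$, so $I_s=J$ and $x\ll^J y$.
\end{proof}

The second lemma says that the completion does not merge the balls which we have to order. It replaces the argument with distributive lattices in \cite[Section~5.1]{Kon18}.

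\begin{lemma}\label{lem:prime}
Let $I$ be a value of some $s\in M$, and let $u,v$ be distinct vertices of a connected good graph with $d'(u,v)\in I$. Then some path from $u$ to $v$ has all its labels in $I$.
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_m$ be the lengths of the paths from $u$ to $v$, and suppose that none of them is in $I$. By maximality, $s$ lies in the ideal generated by $I$ and $p_i$ for each $i$. So there are $b\in I$ and $t\geq1$ such that $s\preceq b\oplus(t\times p_i)$ for all $i$. By the pigeonhole principle,
\[
s\preceq b\oplus p_{i_1}\oplus\dots\oplus p_{i_{mt}}\qquad\text{for all }i_1,\dots,i_{mt}\in[m].
\]
Using \eqref{eq:D} on one summand after another, we get $s\preceq b\oplus(mt\times d'(u,v))\in I$, a contradiction. Hence some $p_i$ is in $I$, and so are the labels of the corresponding path.
\end{proof}

\section{Formal balls and the Ramsey property}\label{sec:ramsey}

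Fix $\I$-convexly ordered members $\str A,\str B$ of $\MF$ and a number of colours $k$. We may assume that $\str A$ is nonempty and embeds into $\str B$, as otherwise $\str B\longrightarrow(\str B)^{\str A}_k$. Let $S$ be the set of distances in $\str B$.

\subsection{Radii}

For $n\geq1$ let $Q=\{0,\dots,n\}^S$ be the commutative monoid with addition
\[
(p+q)(s)=\min\{n,\,p(s)+q(s)\}.
\]
For a word $W$ over $S$, let $[W]\in Q$ count the occurrences of each letter up to $n$. Every element of $Q$ has this form, and $[UV]=[U]+[V]$.

\begin{lemma}\label{lem:count}
If $n$ is large enough, then whether a word $W$ over $S$ is good depends only on $[W]$.
\end{lemma}
\begin{proof}
We first show that permuting the letters preserves goodness. For words with at most three letters, rotations and reversals suffice. Let $abU$ be a longer good word. The cycle which spells it is a good graph by Lemma~\ref{lem:glue}. In its completion, let $c$ be the distance between the ends of the path $ab$. Then $bac$ and $cU$ are closed walks in a good graph, so $baU$ is good by Lemma~\ref{lem:glue}. Such swaps and rotations generate all permutations.

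For $s\in S$, let $E_s\subseteq\mathbb N^S$ be the set of untruncated letter counts of the words $sU$ with $U$ nonempty and $s\preceq\|U\|$. A word is non-metric if and only if its letter count lies outside $E_s$ for one of its letters $s$. Each $E_s$ is closed upwards, and by Dickson's lemma it has finitely many minimal elements. Let $n$ exceed all their coordinates. Then $[W]$ determines whether $W$ is non-metric.

As $\F$ is confined, we may also assume that its members over $S$ have fewer than $n$ letters. If $[W]=[W']$, then either $W'$ is a permutation of $W$, or both words have at least $n$ letters and so lie outside $\F$. The lemma follows.
\end{proof}

Dickson's lemma plays a similar role in \cite[Section~4.4]{Kon18}. Fix $n$ as in Lemma~\ref{lem:count} and call $[W]$ \emph{good} if $W$ is good. For $q\in Q$, let $J_q\in\I$ be the ideal generated by $\{s\in S:q(s)=n\}$.

\subsection{The poset of formal balls}

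Let $\str X$ be $\str A$ or $\str B$. For $x,y\in X$ write $[xy]=[d(x,y)]$ if $x\neq y$, and $[xx]=0$. On $X\times Q$ define
\[
(x,p)\sqsubseteq(y,q)\quad\text{if}\quad q=p+r\text{ for some }r\in Q\text{ such that }r+[xy]\text{ is good.}
\]

\begin{lemma}\label{lem:balls}
The relation $\sqsubseteq$ is a preorder, and for all $x,y\in X$ and $q\in Q$:
\begin{enumerate}
\item $(x,q)\sqsubseteq(y,q+[xy])$;
\item $(x,0)\sqsubseteq(x,q)$ if and only if $q$ is good; and
\item $(x,q)\sqsubseteq(y,q)$ if and only if $x\sim_{J_q}y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For reflexivity take $r=0$. For transitivity, suppose that $r+[xy]$ and $r'+[yz]$ are good. The element $[xy]+[yz]+[xz]$ is good because $\str X$ is a good graph. By part~1 of Lemma~\ref{lem:glue}, $r+[yz]+[xz]$ is good, and then so is $r+r'+[xz]$.

Part~1 holds because $[xy]+[xy]$ is good, and part~2 is immediate from the definition. In part~3 we may assume that $x\neq y$. Put $T=\{s\in S:q(s)=n\}$ and $a=d(x,y)$. We have $q+[W]=q$ exactly when $W$ is a word over $T$. If $Wa$ is good for such a word, then $a\preceq\|W\|$, so $a\in J_q$. Conversely, let $a\in J_q$, so that $T\neq\emptyset$. Take a word $W$ over $T$ which uses each letter of $T$ at least twice, and so often that $a\preceq\|W\|$ and $W$ has at least $n$ letters. Then $Wa$ is neither non-metric nor in $\F$.
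\end{proof}

We add a few more radii, whose only purpose is to carry the orders. Since $\str B$ is finite, Lemma~\ref{lem:lex} gives only finitely many different relations $\ll^I$, $I\in\I$, on its vertices. Choose a finite $\J\subseteq\I$ which realises all of them. Let $R$ be the disjoint union of $Q$ and $\J$, and put $J_\rho=\rho$ for $\rho\in\J$. Fix a linear order of $R$ which extends the coordinatewise order of $Q$.

\begin{definition}
The ordered poset $\Phi(\str X)$ of \emph{formal balls} consists of the pairs $(x,\rho)\in X\times R$, where $(x,\rho)$ is identified with $(y,\rho)$ if $x\sim_{J_\rho}y$. Pairs with radii in $Q$ are compared by $\sqsubseteq$, and a pair with radius in $\J$ is $\sqsubseteq$-comparable only with itself. The linear order is
\[
(x,\rho)<(y,\sigma)\quad\text{if}\quad\rho<\sigma,\ \text{ or }\ \rho=\sigma\text{ and }x\ll^{J_\rho}y.
\]
\end{definition}

If $(x,p)\sqsubseteq(y,q)$, then $p\leq q$ coordinatewise. So part~3 of Lemma~\ref{lem:balls} shows that $\sqsubseteq$ is a well-defined partial order on $\Phi(\str X)$ and that $<$ extends it. The identifications and both orders are defined in terms of distances and the relations $\ll^J$. Hence every embedding $f\colon\str A\to\str B$ induces an embedding $\Phi(f)\colon\Phi(\str A)\to\Phi(\str B)$, given by $(x,\rho)\mapsto(f(x),\rho)$.

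\subsection{Proof of Theorem~\ref{thm:main}}

Strong amalgamation was proved in Theorem~\ref{thm:completion}. For the Ramsey property, use Theorem~\ref{thm:posets} to find an ordered poset
\[
\str D\longrightarrow(\Phi(\str B))^{\Phi(\str A)}_k.
\]
An embedding $e\colon\Phi(\str X)\to\str D$ gives a map $\hat e\colon X\to D^R$, where $\hat e(x)(\rho)=e(x,\rho)$. For embeddings $f\colon\str A\to\str B$ and $e\colon\Phi(\str B)\to\str D$ we have
\begin{equation}\label{eq:natural}
\widehat{e\circ\Phi(f)}=\hat e\circ f.
\end{equation}

\paragraph{The graph.}
For every embedding $e\colon\Phi(\str B)\to\str D$, take the vertices $\hat e(x)$, $x\in B$, and join $\hat e(x)$ to $\hat e(y)$ by an edge labelled $d(x,y)$ whenever $x\neq y$. Let $\str G$ be the union of all these vertices and edges. For the moment we allow loops, and parallel edges with different labels.

By part~1 of Lemma~\ref{lem:balls}, an edge from $u$ to $v$ with label $s$ satisfies $u(q)\sqsubseteq v(q+[s])$ in $\str D$ for all $q\in Q$. Following a closed walk $W$ which starts at $u=\hat e(x)$, we therefore get
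\[
e(x,0)=u(0)\sqsubseteq u([W])=e(x,[W]).
\]
As $e$ is an embedding, $(x,0)\sqsubseteq(x,[W])$, and $W$ is good by part~2 of the same lemma. Closed walks with one or two edges show that there are no loops and no conflicting labels. Thus $\str G$ is a good graph. Let $\str C_1,\dots,\str C_m\in\MF$ be the shortest path completions of its components. Each $\hat e$ maps $\str B$ injectively and isometrically into one of them.

\paragraph{The orders.}
Let $I\in\I$. If $I$ is not a value of any element, let $<^I$ be empty. Otherwise choose $J\in\J$ such that $\ll^J$ and $\ll^I$ coincide on $\str B$. Then $\sim_J$ and $\sim_I$ also coincide on $\str B$, so $u(J)=v(J)$ for every edge $uv$ of $\str G$ with label in $I$. By Lemma~\ref{lem:prime}, the map $u\mapsto u(J)$ is constant on each $I$-ball of each $\str C_i$. Order the $I$-balls of $\str C_i$ linearly by their images in $\str D$, breaking ties arbitrarily, and define $<^I$ by Observation~\ref{obs:restrict}.

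Let $e\colon\Phi(\str B)\to\str D$ be an embedding. If $x<^I y$ in $\str B$, then $x\ll^J y$, so $e(x,J)<e(y,J)$ and hence $\hat e(x)<^I\hat e(y)$. The converse follows, because comparability is determined by the distance. So $\hat e$ is an embedding of $\I$-convexly ordered spaces.

\paragraph{The colourings.}
Suppose that each $\str C_i$ has a $k$-colouring of the embeddings $\str A\to\str C_i$ with no monochromatic copy of $\str B$. Colour an embedding $g\colon\Phi(\str A)\to\str D$ by the colour of $\hat g$ if $\hat g$ is an embedding of $\str A$ into some $\str C_i$, and arbitrarily otherwise. By the choice of $\str D$, there is an embedding $e\colon\Phi(\str B)\to\str D$ such that $e\circ\Phi(f)$ has the same colour for all $f\colon\str A\to\str B$. By \eqref{eq:natural}, $\hat e$ is a monochromatic embedding of $\str B$ into some $\str C_i$, a contradiction. Hence $\str C_i\longrightarrow(\str B)^{\str A}_k$ for some $i$.\qed

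\section{Conclusion and open problems}

The proof did not use meet synchronization. This condition says that, for a finite family of paths with common ends and at least two edges each in a member of $\MF$, the block of the infimum $c$ of their lengths $p_1,\dots,p_m$ is determined by the blocks of the $p_i$. In fact it follows from \eqref{eq:D}, which settles the point raised in \cite[Remark~4.22]{Kon18}. Indeed, internally disjoint copies of the paths form a good graph. If $s\preceq t\times p_i$ for all $i$, then the pigeonhole argument of Lemma~\ref{lem:prime} gives $s\preceq mt\times c$. So the ideal generated by $c$ is the intersection of the ideals generated by the $p_i$.

Besides its main theorem, the thesis proves EPPA and the expansion property, and it observes that one may additionally forbid certain complete graphs, the Henson constraints. We have not considered these results. Our construction controls closed walks, and it is not clear to us how to make it control cliques.

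\begin{question}
Can the Ramsey property of the classes with Henson constraints also be obtained by a reduction to posets?
\end{question}

\appendix
\section{Comparison with the printed definitions}\label{app}

We understand non-metric cycles by means of inequalities, in agreement with \cite[Definition~3.4(1) and Lemma~3.8(2)]{Kon18}. Our definitions differ from the printed ones in the three respects below. In each of them the printed version makes the theorem false. Meet synchronization and confinedness are trivial in the three finite examples.

\paragraph{Omissibility.}
The index range $2\leq j-i\leq k-3$ in \cite[Definition~3.4(3)]{Kon18} gives, up to rotation, all cases of (O3) except the splitting of a $4$-cycle into two paths with two edges. The proof of amalgamation in \cite[Theorem~3.6]{Kon18} uses this case too.

\begin{example}
Let $M=\{a,b,\infty\}$, where $a,b\prec\infty$ are incomparable and all sums equal $\infty$. Let $\F$ consist of the cycle $aabb$. The printed conditions hold, but the triangles $aa\infty$ and $bb\infty$ have no amalgam over the edge $\infty$.
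\end{example}

\paragraph{Disobedient cycles.}
The printed \cite[Definition~3.3]{Kon18} speaks only of complete spaces, and only of walks with at least two edges. The proofs of \cite[Lemmas~3.7 and~3.8]{Kon18} apply it to incomplete graphs and to families of paths which include single edges. The summary in \cite[Appendix~A]{Kon18} likewise speaks of graphs and of all infima in the completion. We follow this usage; \eqref{eq:D} is distributivity with respect to a pendant edge labelled $a$. The next two examples show that neither restriction can be kept.

\begin{example}
Let $M$ consist of the nonempty subsets of $\{1,2\}$ with union and inclusion, and let $\F=\emptyset$. In a complete space, the lengths of walks between distinct vertices $u,v$ lie above $d(u,v)$ and so form a chain. Their infima are thus minima, and they distribute. However, two copies of the triangle with sides $\{1\},\{2\},\{1,2\}$ have no strong amalgam over the longest side.
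\end{example}

\begin{example}
Let $M=\{a,b,c,z,p,q,r,\infty\}$ and $\F=\emptyset$. Put $a\oplus a=p$, $b\oplus c=q$ and $c\oplus z=r$, and let all other sums be $\infty$. The order has maximum $\infty$ and is otherwise generated by
\[
a,z\prec p,\qquad c,z\prec r,\qquad b,r\prec q.
\]
Walks with at least two edges have lengths in $\{z,p,q,r,\infty\}$. This set is closed under infima, and any two of its elements sum to $\infty$. So the printed condition holds, even in incomplete graphs. Glue the triangles $ab\infty$ and $ac\infty$ along the edge $\infty$ so that the edges $a$ meet. The missing distance must lie below $p$ and $q$, so it is $z$. But $b\not\preceq c\oplus z$, and there is no amalgam.
\end{example}

\paragraph{Infinitely many blocks.}
Convex orders are defined in \cite[Chapter~5]{Kon18} under the standing assumption that there are finitely many blocks. By Remark~\ref{rem:blocks}, reading that definition verbatim in general means using the family $\I_0$ of finitely generated ideals.

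\begin{prop}\label{prop:necessary}
Let $\Semig$ and $\F$ be as in Theorem~\ref{thm:main}. The $\I_0$-convexly ordered members of $\MF$ form a Ramsey class if and only if $\I_0$ is rich.
\end{prop}
\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, take $J\in\I_0$ and $a\notin J$ such that no value of $a$ in $\I_0$ contains $J$. If $J=\emptyset$, then two vertices at distance $a$ are not compared by any order. This structure has a nontrivial automorphism, which is impossible in a Ramsey class.

Otherwise $J$ is generated by a single element $b$. The word $aabb$ is good by Lemma~\ref{lem:glue}, and so is $abab$ by the proof of Lemma~\ref{lem:count}. Let $\str B$ be the completion of the cycle $u,v,v',u'$ which spells $abab$. Every value $I\in\I_0$ of $a$ omits $a$, $b$ and $a\oplus b$, so the $I$-balls of $\str B$ are singletons. By Observation~\ref{obs:restrict}, we can order $\str B$ so that $u<^I v$ and $v'<^I u'$ for all these $I$. Let $\str A$ be the substructure on $\{u,v\}$. Then $u\mapsto v'$, $v\mapsto u'$ is a second embedding of $\str A$ into $\str B$.

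Given any $\str C$, order its $J$-balls linearly, and colour $f\colon\str A\to\str C$ according to whether the ball of $f(u)$ precedes the ball of $f(v)$. Since $u\sim_J u'$ and $v\sim_J v'$, both colours occur in every copy of $\str B$.
\end{proof}

For instance, $\I_0$ is not rich for $(\mathbb Q^{>0},\max,\leq)$. There the only value of $a$ is $\{b:b<a\}$, which is not finitely generated.

\end{document}
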